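\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{The Exact Edge Bound for $L$-Critical Graphs,\\ for Large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given lists $L$ of size $k-1$, a graph is $L$-critical if it has no $L$-coloring but all its proper subgraphs do. For $k>10^{20}$ we prove the sharp lower bound on the number of edges in an $L$-critical graph with no $K_k$, and we find all extremal graphs. The least average degree is asymptotically
\[k-1+\frac{(k-2)(k-3)}{2(k^2-3k+1)},\]
which is about $k-\frac12$. The best earlier bound was $k-1+\frac1{28}$. Our extremal graphs exist for every $k\ge4$ and show that the Kostochka--Yancey bound fails for $L$-critical graphs. The lower bound also holds for correspondence coloring and the Alon--Tarsi number, and it gives the optimal version of Brooks' theorem for maximum average degree.
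\end{abstract}

\section{Introduction}

We write $|G|$, $\|G\|$ and $d(G)$ for the order, size and average degree of a simple graph $G$. A graph is \emph{$k$-critical} if it is minimal among the graphs that are not $(k-1)$-colorable. For $k\ge4$, Dirac~\cite{Dirac} showed that every such graph other than $K_k$ has
\[2\|G\|\ge(k-1)|G|+k-3,\]
and Gallai~\cite{Gallai} showed that it has $d(G)\ge k-1+\frac{k-3}{k^2-3}$. Kostochka and Yancey~\cite{KY} found the right linear bound,
\begin{equation}\label{eq:KY}
2\|G\|\ge\Bigl(k-1+\frac{k-3}{k-1}\Bigr)|G|-\frac{k(k-3)}{k-1}.
\end{equation}

Criticality has two analogues for list coloring. A graph is \emph{$k$-list-critical} if it is minimal among the graphs that are not $(k-1)$-choosable. Given lists $L$ of size $k-1$, it is \emph{$L$-critical} if it is minimal among the graphs with no $L$-coloring. Every $k$-list-critical graph is $L$-critical for some $L$. The second notion is the one that arises when the lists are given in advance. An $L$-critical graph can be assembled from copies of $K_k$, so it is usual to forbid $K_k$.

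Kostochka and Stiebitz~\cite{KS02,KS03} extended Dirac's bound to $L$-critical graphs with no $K_k$, and gave the first improvement on Gallai's bound for list coloring. Further improvements are due to Kierstead and Rabern~\cite{KR}, Cranston and Rabern~\cite{CR}, and Rabern~\cite{Rabern}. These proofs show that a sparse graph with no $K_k$ has an induced subgraph to which every coloring of the rest of the graph extends. So they apply to both notions. Using the potential method, Bradshaw, Choi, Kostochka and Xu~\cite{BCKX,BCKX2} improved the bounds for $k$-list-critical graphs again. Bradshaw~\cite{Bradshaw} recently proved $d(G)\ge k-1+\frac1{28}$, the first bound whose gain over $k-1$ does not tend to $0$. He records it also for graphs with no $K_k$ that are critical for fixed constraints. Table~\ref{tab} compares these results.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
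\hline
Gallai \cite{Gallai}&KS \cite{KS03}&\cite{KR,CR,Rabern,BCKX}&Bradshaw \cite{Bradshaw}&Here\\
\hline
$1/k$&$3/(2k)$&$2/k$&$1/24$&$1/2$\\
\hline
\end{tabular}
\caption{Leading term, for large $k$, of the lower bound on $d(G)-(k-1)$ for non-complete $k$-list-critical graphs.}\label{tab}
\end{table}

We need a few more definitions. In \emph{correspondence coloring}, or \emph{DP-coloring}~\cite{DP}, a \emph{cover} gives each vertex a list, and gives each edge a matching of forbidden pairs between the lists of its ends. List assignments are special covers. Criticality for a fixed cover, and $k$-DP-criticality, are defined as for lists.

A graph $G$ is \emph{$f$-AT} if $\prod_{uv\in E(G)}(x_u-x_v)$ has a monomial with nonzero coefficient in which each $x_v$ has exponent less than $f(v)$. Such a graph is $f$-choosable~\cite{AT}, even online~\cite{Schauz}. A graph is \emph{$k$-AT-critical} if it is minimal among the graphs that are not $(k-1)$-AT.

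A \emph{Dirac graph} is formed from disjoint copies of $K_{k-2}$ and $K_{k-1}$ and two nonadjacent vertices $u,w$. Both $u$ and $w$ are joined to all of the $K_{k-2}$, and their neighborhoods split the $K_{k-1}$ into two nonempty sets. Dirac graphs are $k$-critical, have $2k-1$ vertices, and attain Dirac's bound.

A \emph{Dirac tree} is formed from disjoint \emph{pieces}, each a $K_{k-1}$ or a Dirac graph, by adding \emph{links}, which are edges that join the pieces into a tree. We require that each Dirac graph meets exactly one link, and that each vertex of each $K_{k-1}$ piece meets exactly one link.

\begin{thm}\label{main}
Let $k>10^{20}$, and let $G$ be a graph that contains no $K_k$ and is not a Dirac graph. Suppose that $G$ is critical for a list assignment or a cover with lists of size $k-1$, or that $G$ is $k$-AT-critical. Then
\begin{equation}\label{eq:main}
2\|G\|\ge\Bigl(k-1+\frac{(k-2)(k-3)}{2(k^2-3k+1)}\Bigr)|G|+\frac{(k-1)(k-2)}{k^2-3k+1},
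\end{equation}
with equality only if $G$ is a Dirac tree.

For every $k\ge4$, each Dirac tree attains equality in \eqref{eq:main}, contains no $K_k$, and is $L$-critical for some lists of size $k-1$.
\end{thm}

Thus \eqref{eq:KY} is false for $L$-critical graphs with no $K_k$. Moreover, no argument that only finds extendable induced subgraphs in graphs with no $K_k$, like those of \cite{KS03,KR,CR,Rabern}, can prove more than \eqref{eq:main}.

The first corollary below gives the optimal constant, for large $k$, in a result of Bradshaw~\cite{Bradshaw}. Dirac graphs show that it is sharp. The second concerns the graphs studied in \cite{CR}.

\begin{cor}\label{brooks}
Let $k>10^{20}$. If $G$ has no $K_k$, and every subgraph of $G$ has average degree less than $k-1+\frac{k-3}{2k-1}$, then $G$ is $(k-1)$-AT and DP-$(k-1)$-colorable.
\end{cor}

\begin{cor}\label{crit}
Let $k>10^{20}$. If $G$ is $k$-list-critical, $k$-DP-critical or $k$-AT-critical, and $|G|\ge2k$, then $d(G)>k-\frac12$.
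\end{cor}

We do not claim that Corollary~\ref{crit} is sharp. In particular, we do not decide whether \eqref{eq:KY} holds for these narrower classes. We have not tried to reduce the threshold $10^{20}$.

Our inductions use potentials, as in \cite{KY,BCKX}. From \cite{Bradshaw} we take the idea of carrying an additive term of order $k$ in the induction hypothesis. Our reducibility arguments extend the weak degeneracy of Bernshteyn and Lee~\cite{BL}. For the DP version of Dirac's bound, see \cite{BK}.

\section{Dirac trees and irreducible pairs}

Throughout, let
\[q=k-1,\qquad \beta=\frac{q(q-1)}{2(q^2-q-1)},\qquad \gamma=\frac{q-2}{q}\,\beta .\]
Then \eqref{eq:main} reads $\gamma|G|-\sum_v(d(v)-q)\le-2\beta$. We have $\gamma<\frac12<\beta<1$, and
\begin{equation}\label{eq:id}
q(\gamma-\beta)=-2\beta,\qquad (2q+1)\gamma-(q-2)=1-\beta .
\end{equation}
We begin with the easy half of Theorem~\ref{main}.

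\begin{lem}\label{trees}
For $k\ge4$, every Dirac tree contains no $K_k$, attains equality in \eqref{eq:main}, and is $L$-critical for some lists of size $q$.
\end{lem}

\begin{proof}
Links are cut edges, so there is no $K_k$. If $t$ pieces are cliques, then $\ell=t(q-2)+2$ pieces are Dirac graphs. Each Dirac graph contributes $q-1$ to $\sum_v(d(v)-q)$, and the cliques contribute $0$. By \eqref{eq:id}, we get $\gamma|G|-\sum_v(d(v)-q)=tq\gamma-\ell\beta=-2\beta$.

Give each link its own color. Give each clique piece its own palette of $q-1$ colors, and each Dirac piece its own palette of $q$ colors. The list of an end of a link consists of the color of the link and $q-1$ colors of the palette of its piece. Every other vertex gets its whole palette.

No piece is colorable from its palette, so each piece must use the color of a link. Each link serves at most one piece, and there are fewer links than pieces. So there is no $L$-coloring.

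If we delete an edge inside a piece, then that piece is colorable from its palette, and every other piece can use the link that points toward it. If we delete a link, then both of its ends can use its color, and every other piece uses the link that points toward them.
\end{proof}

From now on $q\ge10^{20}$. A \emph{pair} $(G,f)$ is a graph with an integer function $f\le q$ on its vertices. We call $f(v)$ the \emph{value} of $v$. Let
\[a(v)=q-f(v),\qquad e(v)=d(v)-f(v),\qquad\text{so that}\qquad d(v)+a(v)=q+e(v).\]
We think of $v$ as having $a(v)$ \emph{stubs}, which are edges to vertices already colored. We call $v$ \emph{anchored} if $a(v)>0$. We call $e(v)$ the \emph{excess} of $v$, and $v$ is \emph{low} if $e(v)=0$ and \emph{high} if $e(v)>0$. Functions on vertices extend to sets by summation, and $\|A,B\|$ is the number of edges between $A$ and $B$.

A \emph{move} deletes an independent set $S$ of vertices with positive values. Each remaining vertex $z$ loses $\|z,S\|$ from its value, except that a \emph{saved} vertex loses one less. There are three kinds of moves.
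\begin{itemize}
\item $\mathrm{Delete}(y)$ deletes $y$ and saves nothing.
\item $\mathrm{Save}(y;v)$ deletes $y$ and saves a neighbor $v$. It requires $f(y)>f(v)$.
\item $\mathrm{Star}(w;u_1,v_1;\dots;u_j,v_j)$ deletes $w,u_1,\dots,u_j$ and saves $v_1,\dots,v_j$. All these vertices are distinct, and $v_i$ is adjacent to $w$ and $u_i$. It requires $f(w)>\sum_i\max\{0,f(v_i)-f(u_i)\}$.
\end{itemize}
The first two moves are from \cite{BL}. The third is a version of the familiar step of giving two nonadjacent vertices the same color.

A pair is \emph{solvable} if some sequence of moves deletes all its vertices. During such a sequence, an undeleted vertex $z$ has positive value exactly when
\begin{equation}\label{eq:greedy}
(\text{number of undeleted neighbors of }z)+(\text{number of times }z\text{ was saved})>e(z),
\end{equation}
where $e(z)$ is the excess at the start.

Let $P\subseteq V(G)$. We form a \emph{subpair} on $P$ by turning some edges that leave $P$ into stubs, lowering $f$ accordingly, and discarding the other edges that leave $P$. The discarded edges are \emph{spare}. At its end in $P$, each new stub raises $a$ by $1$, and each spare edge lowers $e$ by $1$. A subpair is \emph{full} if it has no spare edge. So a full subpair inherits the excesses of $G$.

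A nonempty pair is \emph{irreducible} if none of its nonempty full subpairs is solvable. In an irreducible pair $e\ge0$, and every nonempty full subpair is again irreducible. If $G$ is critical in any sense named in Theorem~\ref{main}, then $G$ is connected and $(G,q)$ is irreducible. We prove this in Lemma~\ref{valid}.

\begin{lem}\label{core}
\emph{(i)} If $(G,f)$ is not solvable, then $(G[B],f)$ is irreducible and connected for some nonempty $B$.

\emph{(ii)} Let $(G,f)$ be irreducible. Suppose that some move deletes $S$ and saves only vertices of a set $T$ disjoint from $S$. Suppose also that $T$ can then be deleted once all other vertices are gone. Then there is a nonempty $B\subseteq V(G)-S-T$ whose subpair, with the edges to $S$ as its only new stubs, is irreducible.
\end{lem}

\begin{proof}
For (i), take $B$ minimal with $(G[B],f)$ not solvable. Clearly $G[B]$ is connected. If a nonempty $H\subseteq B$ gave a solvable full subpair of $(G[B],f)$, then we could delete $B-H$ first and $H$ afterwards.

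For (ii), make the move. The pair left on $V(G)-S-T$ is not solvable, since otherwise $(G,f)$ would be. Now apply (i).
\end{proof}

We call the set $B$ in (ii), with its subpair, a \emph{core}.

\section{A bound away from large cliques}

Call a low vertex \emph{dense} if it lies in a clique of order at least $q-1000$. Low vertices that are not dense are easy to pay for. Let
\[\psi(v)=\frac12-\frac45e(v)-\frac{a(v)}{1000}-\begin{cases}\frac35&\text{if $v$ is dense,}\\0&\text{otherwise,}\end{cases}\]
and let $\Psi(G)=\sum_v\psi(v)$.

\begin{lem}\label{sparse}
Every irreducible pair satisfies $\Psi(G)\le-\min\{|G|/10,\;q/100\}$.
\end{lem}

\begin{proof}
A vertex that is dense in a subpair $P$ is either dense in $G$ or incident to a spare edge. So if $P$ has $j$ new stubs and $\sigma$ spare edges, then
\begin{equation}\label{eq:psi}
\sum_{v\in P}\psi(v)\le\Psi(P)+\frac{j}{1000}-\frac{\sigma}{5}.
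\end{equation}

Take a smallest counterexample. Applying \eqref{eq:psi} to the full subpair on $G-v$ shows that $\psi(v)+d(v)/1000>-\frac1{10}$ for every $v$. Hence $e(v)\le q/700$ and $a(v)<q/2+300$. If $v$ is high or dense, then even $a(v)<q/2$.

High vertices and dense vertices have $\psi\le-\frac1{10}$, so some low vertex is not dense. Among these, choose $v$ with $a(v)$ maximum.

We look for a move that saves $v$. If $v$ has nonadjacent neighbors $w$ and $y$, then $a(w)+a(y)<q+a(v)$, by the bounds above and the choice of $v$. So we can use $\mathrm{Star}(w;y,v)$. If $v$ has a neighbor $y$ with $a(y)<a(v)$, then we can use $\mathrm{Save}(y;v)$.

Suppose that neither applies. Then $Q=N[v]$ is a clique, and $a(v)>1000$ since $v$ is not dense. Each $y\in Q$ has $a(y)\ge a(v)$, and so has at most $e(y)$ neighbors outside $Q$. Now \eqref{eq:psi} gives $\Psi(G)\le\Psi(G-Q)-|Q|/2$, a contradiction.

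So some move deletes a set $S$ with $|S|\le2$ and saves $v$. Let $B$ be a core for $T=\{v\}$, and let $Z$ be the full subpair on $V(G)-B$. Say that $B$ has $j$ new stubs and $\sigma$ spare edges. Then $j\le2.01q$, and two applications of \eqref{eq:psi} give
\[\Psi(G)\le\Psi(B)+\Psi(Z)+0.005q-0.199\sigma .\]
Every value in $B$ exceeds $q/3$, so $|B|>q/3$ and $\Psi(B)\le-q/100$. If $|Z|\ge q/10$, then $\Psi(Z)\le-q/100$. Otherwise $v$ has at least $q/5$ neighbors in $B$, so $\sigma\ge q/5$. In both cases $\Psi(G)\le-q/100$, a contradiction.
\end{proof}

\section{Large cliques}

\subsection{Overview and Rules}

Let $\D$ be the following family of graphs. Take disjoint $q$-cliques $X,X'$, nonempty sets $A\subseteq X$ and $A'\subseteq X'$, and a further vertex $w$. Join $w$ to $(X-A)\cup(X'-A')$, and join all of $A$ to all of $A'$.

No $H\in\D$ is $q$-colorable, since the color of $w$ would appear on both $A$ and $A'$. Also
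\begin{equation}\label{eq:D}
2\|H\|-q|H|=q-2+2(|A|-1)(|A'|-1).
\end{equation}
The members of $\D$ with no $K_k$ and with $\min\{|A|,|A'|\}=1$ are exactly the Dirac graphs. A pair is \emph{admissible} if it is irreducible and its graph contains neither $K_k$ nor a member of $\D$.

We first prove an inequality for admissible pairs that has room to spare. Stubs will be worth slightly less than $\frac12$. A $q$-clique in which every vertex is low and anchored needs more than this, so such cliques receive a small bonus. Let
\[\eps=10^{-10},\qquad\kappa=10^{-7},\qquad\alpha=\tfrac12-\eps .\]
For a $q$-clique $Y$, let
\[\lambda(Y)=\|Y,V(G)-Y\|+e(Y),\qquad b(Y)=\kappa\max\{0,\;q/100-\lambda(Y)\}.\]
Let $\phi(v)=\frac12-e(v)-\alpha a(v)$, and let $\Phi(G)=\sum_v\phi(v)-\sum_Yb(Y)$, where $Y$ ranges over all $q$-cliques.

\begin{thm}\label{margin}
Every admissible pair satisfies $\Phi(G)\le-\eps q/2$.
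\end{thm}

Afterwards we treat the cliques with positive bonus exactly. Both steps use the same procedure.

A clique $X$ is \emph{thin} if $|X|\ge q-2000$, its number $s$ of low vertices is at least $q/100$, and $e(y)\le0.6s$ for all $y\in X$. By \eqref{eq:greedy}, thin cliques have the following property.
\begin{quote}
$(*)$ If at most one vertex of $X$ has been deleted, and an undeleted low vertex $v\in X$ has been saved, then the rest of $X$ can be deleted. (Delete the high vertices, then the low vertices other than $v$, then $v$.)
\end{quote}

Let $X$ be a thin clique in an admissible pair, and let $r=q+1-|X|$. So $1\le r\le2001$. Each $y\in X$ has exactly $r+e(y)$ stubs and edges leaving $X$, in total. Fix a set of \emph{eligible} vertices of $X$ that includes all its low vertices.

We grow a set $R\subseteq V(G)-X$, which is initially empty. For $y\in X$, let $c(y)=a(y)+\|y,R\|$. Let $c^*$ be the maximum of $c$ over the low vertices of $X$. Repeatedly apply the first of these rules that is possible.
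\begin{enumerate}
\item Suppose that some eligible $y$ has $c(y)<c^*$. Choose a low $v\in X$ with $c(v)=c^*$. In the full subpair on $G-R$, the move $\mathrm{Save}(y;v)$ is allowed. By $(*)$ and Lemma~\ref{core}(ii), there is a core $B\subseteq V(G)-R-X$. Add $B$ to $R$. Viewed as a subpair of $G$, this core has as new stubs exactly its edges to $y$ and to the old set $R$.
\item Suppose that $c^*<r$. Choose a vertex $w\notin R\cup X$ adjacent to a low vertex of $X$, and add $w$ to $R$.
\end{enumerate}
The procedure stops because $R$ grows. At the end, $c(y)\ge r$ for every eligible $y$.

Let $W$ be the set of vertices added by Rule 2, and let $m=|W|$. Each use of Rule 2 raises $c^*$, so
\begin{equation}\label{eq:m}
a(v)\le r-m\qquad\text{for every low }v\in X.
\end{equation}
Let $Z$ be the full subpair on $V(G)-R-X$. The \emph{parts} are $Z$ and the cores. Each nonempty part is admissible and smaller than $G$. An edge between two parts is spare for the earlier one and a stub for the later one, where $Z$ comes last.

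\subsection{Analyzing the Rules}

\begin{proof}[Proof of Theorem~\ref{margin}]
Take a smallest counterexample. Below, $O(1)$ denotes a quantity of absolute value less than $10^7$.

For a subpair $P$, let $b_P$ be the total bonus of the $q$-cliques in $P$, computed in that subpair. If $P$ has $j$ new stubs and $\sigma$ spare edges, then
\begin{equation}\label{eq:sub}
\sum_{v\in P}\phi(v)=\Phi(P)+b_P+\alpha j-\sigma,\qquad
b_P\le\sum_{Y\subseteq P}b(Y)+\kappa j+2\kappa\sigma .
\end{equation}
To see the inequality, note that a new stub at $Y$ lowers $\lambda(Y)$ by $1$, and a spare edge lowers it by $2$. Also, the cliques with positive bonus in a pair are disjoint, since a $q$-clique that meets another one has at least $q-1$ edges leaving it.

\medskip\noindent\textbf{The basic estimate.}
Let $X$ be a maximal thin clique, with $s$ low vertices. Run the procedure, where $y$ is eligible if $e(y)\le10^8$. For $y\in X$, let $\omega(y)$ and $\rho(y)$ count the neighbors of $y$ in $W$ and in the cores. So finally $c=a+\omega+\rho$, and $y$ has $r+e(y)-c(y)$ neighbors in $Z$.

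We sum \eqref{eq:sub} over the parts. There each new stub is charged $\kappa$ for bonuses, and each spare edge is charged $2\kappa$. For the edges that meet $X\cup W$, write these charges as $\theta$ and $2\theta$. Thus $\theta=\kappa$ is always valid. In one case we will be able to take $\theta=0$. Let $\alpha'=\alpha+\theta$. Edges contribute as follows.
\begin{itemize}
\item An edge between two parts contributes at most $\alpha+\kappa-(1-2\kappa)<0$.
\item An edge from $W$ to a part, or from $X$ to $Z$, contributes at most $\alpha'$.
\item An edge from $X$ to a core $B$ contributes $-(1-2\theta)$ if it is spare. At most $r+10^8$ such edges are stubs of $B$. Since $\Phi(B)\le-\eps q/2\le-2(r+10^8)$, we may count these as $-(1-2\theta)$ too.
\end{itemize}
Also $\Phi(Z)\le0$. Each $w\in W$ has at most $q+e(w)-\|w,X\|$ edges to parts. So the vertices of $W$ and their edges contribute at most
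\[\alpha'\sum_{y\in X}(m-\omega(y))-(1-\alpha')e(W)+O(1).\]
Let $b(X)=0$ if $|X|<q$. Substituting $\omega=c-a-\rho$ gives
\begin{equation}\label{eq:basic}
\begin{split}
\Phi(G)\le{}&\sum_{y\in X}\Bigl[\tfrac12-\alpha'(r-m)-(1-\alpha')e(y)-(1-2\theta-\alpha')\rho(y)+\theta a(y)+2\alpha'(r-c(y))\Bigr]\\
&-(1-\alpha')e(W)-b(X)+O(1).
\end{split}
\end{equation}

Take $\theta=\kappa$, and let $N=e(X)+e(W)+\rho(X)$. For low $y$, we bound $a(y)$ by \eqref{eq:m}. For high $y$, we have $\kappa a(y)\le\kappa(r+e(y))\le0.0003e(y)$. The term $2\alpha'(r-c(y))$ is nonpositive when $y$ is eligible, and otherwise is at most $0.0003e(y)$. Hence
\begin{equation}\label{eq:crude}
\Phi(G)\le\bigl(\tfrac12-\alpha(r-m)\bigr)|X|-0.499N-b(X)+O(1).
\end{equation}

Next we bound $N$ from below. For $w\in W$, let $t(w)$ count the low neighbors of $w$ in $X$, and let $g(w)=e(w)+s-t(w)$. By \eqref{eq:m}, each low $v\in X$ has $\rho(v)\ge m-\omega(v)$. So
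\[N\ge e(X)+\sum_{w\in W}g(w).\]
If $w$ is adjacent to all of $X$, then $g(w)>0.6s$, by the maximality of $X$. If $w$ has a non-neighbor $u\in X$, then Lemma~\ref{pairlem} gives $g(w)\ge s-e(u)-1\ge0.4s-1$. In that case, since $e(X)-e(u)\ge|X|-s-1$, we also have
\begin{equation}\label{eq:g}
e(X)+g(w)\ge|X|-2.
\end{equation}

\medskip\noindent\textbf{Claim 1.} \emph{We have $m=r$. Hence no thin clique has an anchored low vertex.}

If $r-m\ge2$, then \eqref{eq:crude} gives $\Phi(G)<-q/3$. Suppose that $r-m=1$. Then
\[\Phi(G)\le\eps q-0.499N-b(X)+O(1).\]
If $m\ge1$, then $N\ge0.4s-1\ge0.004q-1$, a contradiction.

If $m=0$, then $X$ is a $q$-clique. Each $y\in X$ has at most $2e(y)$ neighbors in $Z$, so $\lambda(X)\le3N$. Thus $0.499N+b(X)\ge\kappa q/100=10\eps q$, again a contradiction.

Every thin clique extends to a maximal one, so the second statement follows from \eqref{eq:m}.

\medskip\noindent\textbf{Claim 2.} \emph{Each $q$-clique $Y$ has fewer than $q/100$ anchored low vertices, and fewer than $0.7q$ anchored vertices.}

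Exactly $q+e(Y)-a(Y)$ edges leave $Y$. Applying \eqref{eq:sub} to the full subpair on $G-Y$ gives
\[\Phi(G)\le\tfrac q2-e(Y)-\alpha a(Y)+(\alpha+\kappa)\bigl(q+e(Y)-a(Y)\bigr).\]
Hence $e(Y)/2+a(Y)<1.01q$.

Suppose that $Y$ has at least $q/100$ low vertices. Fewer than $400$ of its vertices have excess above $0.006q$, and removing them leaves a thin clique. By Claim 1, no low vertex of $Y$ is anchored. This proves the first statement.

If $Y$ has at least $0.7q$ anchored vertices, then $e(Y)<0.62q$. So $Y$ has more than $0.38q$ low vertices, and all its anchored vertices are high. But then $e(Y)\ge0.7q$, a contradiction.

\medskip\noindent\textbf{Claim 3.} \emph{Every thin clique has fewer than $q/10$ low vertices.}

Suppose that the maximal thin clique $X$ has $s\ge q/10$. By Claim 1 and \eqref{eq:crude}, we have $\Phi(G)\le q/2-0.499N+O(1)$. So $N<1.01q$.

Suppose that $m\ge2$, and take two vertices of $W$. If both are adjacent to all of $X$, then $N\ge(|X|-s)+1.2s$. Otherwise \eqref{eq:g} gives $N\ge|X|+0.4s-3$. Both bounds exceed $1.01q$.

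So $r=m=1$, say $W=\{w\}$, and $X$ is a $q$-clique. Initially $c^*=0$, so $w$ was the first vertex added to $R$. Thus every edge from $w$ to a part is a stub.

Consider a $q$-clique $X'$ inside a part, and let
\[\lambda^*(X')=\|X',V(G)-X-X'-w\|+\sum_{z\in X'}\max\{0,\;e(z)-\|z,X\|\}.\]
Excesses in a part are nonnegative. So in its part, $\lambda(X')$ is at least $\lambda^*(X')$, minus $1$ for each stub and $2$ for each spare edge that joins $X'$ to another part.

Since $e(X)+g(w)<1.01q$, Claim 2 and Lemma~\ref{two} give $\lambda^*(X')\ge q/100$. So the edges between parts already pay for all bonuses, and \eqref{eq:basic} holds with $\theta=0$. If $h$ vertices of $X$ are not eligible, this gives
\[\Phi(G)\le\tfrac q2-(\tfrac12+\eps)N+h+O(1).\]
Since $G$ has no $K_k$, the vertex $w$ has a non-neighbor $u\in X$. Each ineligible vertex other than $u$ improves \eqref{eq:g} by more than $2$, so $N\ge q-4+2h$. Hence $\Phi(G)\le-\eps q+O(1)$, a contradiction.

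\medskip\noindent\textbf{Discharging.}
Let each high vertex divide its excess equally among its low neighbors, if it has any. We show that each dense vertex $v$ receives at least $3$.

Let $Y$ be a clique that contains $v$ and has $|Y|\ge q-1000$. Say that $Y$ has $s$ low vertices. A high vertex $u\in Y$ has at most $s+1001+e(u)$ low neighbors.

If $s<q/10$, then $v$ receives at least $(|Y|-s)/(s+1002)>3$. If $s\ge q/10$, then by Claim 3 more than $1000$ vertices of $Y$ have excess above $0.6s$. Each of these gives $v$ at least $\frac13$.

So the number of dense vertices is at most $e(V(G))/3$. Now Lemma~\ref{sparse} gives
\[\Phi(G)\le\Psi(G)-0.49\,a(V(G))\le-\min\{|G|/10,\;q/100\}-0.49\,a(V(G)).\]
If $|G|<q/10$, then every vertex has at least $0.9q$ stubs. So in all cases $\Phi(G)\le-q/100$, the final contradiction.
\end{proof}

\subsection{The Main Result}

Now we use the exact constants. Let $\Gamma(G)=\sum_v(\gamma-e(v)-\beta a(v))$. A \emph{clique tree} is a pair formed from disjoint $q$-cliques, joined into a tree by single edges, in which every vertex is low.

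\begin{thm}\label{exact}
Every admissible pair satisfies $\Gamma(G)\le-2\beta$, with equality only for clique trees.
\end{thm}

\begin{proof}
We use induction on $|G|$. If no $q$-clique has positive bonus, then $\Gamma(G)\le\Phi(G)<-2\beta$ by Theorem~\ref{margin}.

So let $X$ be a $q$-clique with $\lambda(X)<q/100$. Then $X$ is thin and has an anchored low vertex. Run the procedure with all vertices of $X$ eligible. Only Rule 1 is used, and at the end $c(y)\ge1$ for all $y\in X$.

If a part $P$ has $j$ new stubs and $\sigma$ spare edges, then its vertices contribute $\Gamma(P)+\beta j-\sigma$ to $\Gamma(G)$. By induction, $\Gamma(P)\le-2\beta$ when $P$ is nonempty. An edge between two parts contributes $\beta-1<0$.

Assign to each $y\in X$ its own term in $\Gamma(G)$ and the contributions of its edges to the parts. Let $\sigma(y)$ count the spare edges among these. The other $1+e(y)-a(y)-\sigma(y)$ are stubs, so $y$ is assigned
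\[\gamma+\beta-(1-\beta)e(y)-2\beta a(y)-(1+\beta)\sigma(y).\]

If $a(y)=\sigma(y)=0$, then $c(y)\ge1$ shows that $y$ has a neighbor in a core produced by applying Rule 1 to $y$. In that case we also assign to $y$ the term $\Gamma(B)\le-2\beta$ of one such core $B$. No core is assigned twice. Now every $y$ has total at most $\gamma-\beta$, and by \eqref{eq:id} we get $\Gamma(G)\le q(\gamma-\beta)=-2\beta$.

Suppose that equality holds. Then $Z$ is empty, every core is assigned, and no edge joins two cores. Every $y\in X$ is low and has $\sigma(y)=0$. By induction, every core is a clique tree. So each core is attached to $X$ by a single edge, and $(G,f)$ is a clique tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{trees} and~\ref{valid}, it suffices to prove the bound, with its equality case, whenever $G$ is connected, $(G,q)$ is irreducible, and $G$ has no $K_k$ and is not a Dirac graph. Let $M=\gamma|G|-\sum_v(d(v)-q)$. We must show that $M\le-2\beta$.

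Take a maximal family $H_1,\dots,H_p$ of disjoint subgraphs that belong to $\D$. Let $Z$ be the full subpair on the remaining vertices. Let $i$ count the edges that join distinct sets $V(H_l)$, and let $j$ count the edges that leave $Z$. By \eqref{eq:id} and \eqref{eq:D}, the vertices of $H_1,\dots,H_p$ contribute at most $p(1-\beta)-2i-j$ to $M$. Equality holds only if each $V(H_l)$ induces a Dirac graph.

Suppose that $Z$ is nonempty. Then $Z$ is admissible and contributes $\Gamma(Z)+\beta j$. Since $G$ is connected, $i+j\ge p$. By Theorem~\ref{exact},
\[M\le(p-j)(1-\beta)-2i-2\beta\le-2\beta .\]
Equality forces $i=0$ and $j=p$, and forces $Z$ to be a clique tree. Then $G$ is a Dirac tree.

Suppose that $Z$ is empty and $p\ge2$. Then $i\ge p-1$, so $M\le p(1-\beta)-2(p-1)\le-2\beta$. Equality holds only for two Dirac graphs joined by one edge, which is a Dirac tree.

Finally, suppose that $Z$ is empty and $p=1$. Since $G$ is not a Dirac graph, it has at least one edge more than a Dirac graph. So $M\le(1-\beta)-2<-2\beta$.
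\end{proof}

\begin{proof}[Proof of Corollary~\ref{brooks}]
By Lemma~\ref{valid}, it suffices to show that $(G,q)$ is solvable. Otherwise, by Lemma~\ref{core}(i), $G$ has a connected induced subgraph $B$ with $(B,q)$ irreducible. By the proof above, $B$ is a Dirac graph or satisfies \eqref{eq:main}. Since $\gamma>\frac{q-2}{2q+1}$, in both cases $d(B)\ge q+\frac{q-2}{2q+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crit}]
The graph $K_k$ and the members of $\D$ are not $q$-colorable and have fewer than $2k$ vertices. So $G$ contains none of them, and $(G,q)$ is admissible. There are no stubs, so at least $q$ edges leave each $q$-clique and all bonuses vanish. Now apply Theorem~\ref{margin}.
\end{proof}

\section{Reducible Configurations}

It remains to justify the moves and to prove the two reducibility lemmas used in Section 4. For Delete and Save, the DP statement below is in \cite{BL}. For degeneracy notions that bound the Alon--Tarsi number, see also \cite{ZZZ}.

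\begin{lem}\label{valid}
If $(G,f)$ is solvable, then $G$ is $f$-AT, and $G$ is colorable from every cover with lists of size $f$. Consequently, if $G$ is critical in any sense named in Theorem~\ref{main}, then $G$ is connected and $(G,q)$ is irreducible.
\end{lem}

\begin{proof}
We use induction on the number of moves. Values never increase, so in a solvable pair they stay positive. Let the first move delete $S$ and produce $(G',f')$.

For covers, it suffices to color $S$ so that each saved vertex $v$ loses at most $\|v,S\|-1$ colors. For $\mathrm{Save}(y;v)$, some color of $y$ is not matched to a color of $v$, and we use it.

Now consider a Star move. If some color of $u_i$ is not matched to a color of $v_i$, then we give it to $u_i$. Otherwise, all but at most $f(v_i)-f(u_i)$ colors of $w$ either forbid nothing at $v_i$, or forbid the same color there as some color of $u_i$ does. By the hypothesis on $f(w)$, some color of $w$ works for all $i$.

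For the Alon--Tarsi statement, let $P_G=\prod_{uv\in E(G)}(x_u-x_v)$. We must show that $P_G\ne0$ in the ring $\mathbb{Q}[x_v:v\in V(G)]/(x_v^{f(v)}:v\in V(G))$. Let $h_n(x,y)=\sum_{i=0}^nx^iy^{n-i}$. We multiply $P_G$ by one polynomial for each saved vertex.

For $\mathrm{Save}(y;v)$, let $n=f(v)$ and multiply by $h_{n-1}(x_v,x_y)$. In the ring, this replaces the factor $x_v-x_y$ by $-x_y^n$.

For a Star move, let $n_i=f(v_i)$, which is at least $2$. Multiply by the quotient obtained on dividing $x_{v_i}^{n_i}$ by $(x_{v_i}-x_w)(x_{v_i}-x_{u_i})$. Up to sign, this replaces these two factors by the remainder
\[x_{v_i}h_{n_i-1}(x_w,x_{u_i})-x_wx_{u_i}h_{n_i-2}(x_w,x_{u_i}).\]

In each case, the part of the resulting product with least degree in the variables of $S$ is
\[\pm F\cdot P_{G'}\prod_{z\in V(G')}x_z^{f(z)-f'(z)}.\]
Here $F=1$ for Delete, $F=x_y^n$ for Save, and $F=\prod_ih_{n_i-1}(x_w,x_{u_i})$ for Star. The polynomial $F$ has nonnegative coefficients, and the hypothesis of the move gives it a monomial that is nonzero in the ring. The other factor uses different variables and is nonzero by induction. The ring is graded by degree in the variables of $S$, so $P_G\ne0$.

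Finally, let $G$ be critical. Clearly $G$ is connected. Suppose that a nonempty set $H$ gives a solvable full subpair. For lists and covers, color $G-H$ and extend the coloring to $H$. For the Alon--Tarsi number, the part of $P_G$ with least degree in the variables of $G-H$ is
\[\pm P_{G-H}\,P_{G[H]}\prod_{z\in H}x_z^{\|z,V(G)-H\|},\]
which is nonzero modulo the powers $x_v^q$. Both conclusions contradict criticality.
\end{proof}

\begin{lem}\label{pairlem}
In an irreducible pair, let $u$ and $w$ be nonadjacent, and let $T$ be a nonempty clique of low vertices adjacent to both. Then $e(u)+e(w)\ge|T|-1$.
\end{lem}

\begin{proof}
Consider the full subpair on $T\cup\{u,w\}$. The values of $u$, $w$ and any $v\in T$ are $|T|-e(u)$, $|T|-e(w)$ and $|T|+1$. If the lemma fails, then $\mathrm{Star}(w;u,v)$ is allowed. After it we delete $T$, ending with $v$.
\end{proof}

The last lemma is the only place where we need the exclusion of $\D$.

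\begin{lem}\label{two}
In an admissible pair, let $X$ be a thin $q$-clique with $s\ge q/10$ low vertices. Let $w\notin X$ be adjacent to $t\ge1$ of them, and suppose that
\[e(X)+e(w)+s-t<1.01q.\]
Let $X'$ be a $q$-clique disjoint from $X\cup\{w\}$, with fewer than $q/100$ anchored low vertices and fewer than $0.7q$ anchored vertices. If $H=X\cup X'\cup\{w\}$, then
\[\|X',V(G)-H\|+\sum_{z\in X'}\max\{0,\;e(z)-\|z,X\|\}\ge q/100.\]
\end{lem}

\begin{proof}
Suppose not. Let $v\in X$ be a low neighbor of $w$. Since $G$ contains neither $K_k$ nor a member of $\D$, there are $u\in X$ and $u'\in X'$ such that $\{w,u,u'\}$ is independent.

We have $e(X-u)\ge q-s-1$, and Lemma~\ref{pairlem} gives $e(u)+e(w)\ge t-1$. Combining each of these with the hypothesis gives
\begin{equation}\label{eq:two}
e(u)+e(w)-t<0.01q+1,\qquad e(X-u)<1.01q-s+1\le0.91q+1.
\end{equation}
The set $X-u$ has at least $q-s-1$ high vertices, so each $y\in X-u$ has $e(y)<0.01q+3$.

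Call $z\in X'$ \emph{clean} if all its neighbors lie in $H$ and $\|z,X\|\ge e(z)$. More than $0.99q$ vertices are clean, and every $z\in X'$ has $e(z)<\|z,X\|+0.01q$. A clean vertex satisfies $a(z)+\|z,w\|+\|z,X\|=1+e(z)$. So exactly one of the following holds for it:
\begin{itemize}
\item $z$ is anchored, and $a(z)=1$;
\item $z$ is adjacent to $w$;
\item $\|z,X\|=e(z)+1$, in which case we call $z$ \emph{free}.
\end{itemize}
More than $0.29q$ clean vertices are not anchored. A clean vertex has a neighbor in $X\cup\{w\}$ unless it is low and anchored. So $\|X',X\cup\{w\}\|\ge0.98q$.

We will solve the full subpair on $H$ or on $H-w$. It is enough to reach a position with the following properties:
\begin{itemize}
\item $w$ is absent, exactly one vertex $x\in X$ has been deleted, and at most one vertex of $X'$ has been deleted;
\item $v$ is undeleted and has been saved;
\item some undeleted clean vertex $z_0$, not adjacent to $x$, is free or has been saved.
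\end{itemize}
Indeed, $x$ has at most $0.6q+1$ neighbors in $X'$, so many undeleted clean vertices are not adjacent to $x$. Delete the vertices of $X'$ that are not clean, then the clean neighbors of $x$, then the other clean vertices, ending with $z_0$. Each step satisfies \eqref{eq:greedy}, because $X-x$ is still present. Then finish with $(*)$.

\emph{Case 1: $\|\{u,w\},X'\|\ge0.04q$.} We work in the full subpair on $H$, and write $a_H$ for its numbers of stubs. By \eqref{eq:two},
\[a_H(w)+a_H(u)\le(q+e(w)-t)+(1+e(u))-0.04q<0.97q+2 .\]
Also $a_H(u')\le1+e(u')-\|u',X\|<0.01q+1$. Let $x=u$, and let $z_0$ be a clean vertex not adjacent to $u$.
\begin{itemize}
\item If $z_0$ is free, use $\mathrm{Star}(w;u,v)$.
\item If $z_0$ is adjacent to $w$, use $\mathrm{Star}(w;u,v;u',z_0)$.
\item If $z_0$ is anchored, take a clean vertex $z_1$ that is not anchored. The values of $z_1$ and $z_0$ are $q$ and $q-1$. Use $\mathrm{Save}(z_1;z_0)$ and then $\mathrm{Star}(w;u,v)$.
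\end{itemize}
Each Star move is allowed, because $a_H(w)+a_H(u)+a_H(u')+2<q$.

\emph{Case 2: $\|\{u,w\},X'\|<0.04q$.} Now $\|X-u,X'\|\ge0.94q>e(X-u)$. So some $x\in X-u$ has $e(x)+1$ neighbors in $X'$. This $x$ has no stubs and no other neighbors outside $X$. In particular, $x\ne v$.

In the full subpair on $H-w$, the values of $x$ and $v$ are $q$ and $q-1$, so we can use $\mathrm{Save}(x;v)$. More than $0.25q$ clean vertices are free, and $x$ has fewer than $0.01q+4$ neighbors in $X'$. So there is a free vertex $z_0$ not adjacent to $x$.

In both cases we have found a solvable full subpair, which contradicts irreducibility.
\end{proof}

\end{document}
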